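\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\co}{{\sf c}}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\longleftrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\title[A short proof of the two-edge bound]{A short proof of the two-edge bound for crossing probabilities in geometric inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
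\maketitle

\begin{quote}
{\small {\bf Abstract:} Jacob, Kerriou, Linker and M\"orters showed that in a quantitatively subcritical geometric inhomogeneous random graph the probabilities of crossing an annulus, and of escaping from the centre of a ball, keep their order if only paths with at most two edges are allowed. They assume that the inner radius, or the inverse mark of the centre, is at least a power of the outer radius. We give a short, self-contained proof which does not need this assumption. This confirms their conjecture and determines the subcritical one-arm probability up to constants. The idea is to treat all vertices in a ball as a single vertex, whose weight is small relative to the size of the ball.}
\end{quote}

\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
When a percolation model has heavy tails, its subcritical connection probabilities decay polynomially, and one expects a rare long connection to be caused by very few exceptional vertices or edges. A natural setting in which to prove this is the \emph{quantitatively subcritical phase}, where large annuli of fixed aspect ratio are unlikely to be crossed. For the Poisson--Boolean model Gou\'er\'e~\cite{G08} showed that this phase exists. Duminil-Copin, Raoufi and Tassion~\cite{DRT} showed that, for power-law radii, a single ball accounts for the one-arm probability throughout the phase.
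\smallskip

For models with long-range edges, Jacob, Jahnel and L\"uchtrath~\cite{JJL} give criteria for the existence of the phase, and Jahnel, L\"uchtrath and Ortgiese~\cite{JLO} find the one-arm exponent of the soft Boolean model at small intensities. Our starting point is the work of Jacob, Kerriou, Linker and M\"orters~\cite{JKLM} on geometric inhomogeneous random graphs. They discovered that in this model one edge need not give the right order for the probability of a long connection, but two edges do. Their proof evaluates one and two-edge probabilities, and bounds certain three-edge probabilities, in each of several parameter regimes. It then starts from the multiscale estimate of~\cite{JJL} and uses a bootstrap to enlarge, step by step, the set of radii and marks for which the result holds. Every step costs a constant factor, so inner balls of bounded radius and vertices of typical weight are not reached.
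\smallskip

Here we derive the theorem from one inequality, which is the same in all parameter regimes and can be iterated indefinitely because it is a contraction.

\subsection{Background and description of the model}
The \emph{geometric inhomogeneous random graph}~$\G$, see~\cite{BKL,DHH}, is defined as follows. Let $d\ge1$, and let $\cP$ be a Poisson process of intensity $\lambda>0$ on $\R^d\times(0,1]$. A point $(x,u)\in\cP$ is a vertex with position~$x$, mark~$u$ and \emph{weight} $W_x=u^{-\gamma}\ge1$. We usually refer to a vertex by its position. Given $\cP$, the edges $\{x,y\}$ are present independently with probabilities
\[
\rho\Big(\frac{|x-y|^d}{W_xW_y}\Big),
\]
where $\rho\colon[0,\infty)\to[0,1]$ is non-increasing. As in~\cite{JKLM}, we assume throughout that $0\le\gamma<\frac12$ and that one of the following holds.
\begin{itemize}
\item \emph{Soft profile:} there are $\delta>2$ and $\mathtt c,\mathtt C>0$ with $\mathtt c\,t^{-\delta}\le\rho(t)\le\mathtt C\,t^{-\delta}$ for all $t\ge1$.
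\item \emph{Hard profile:} $\rho=1_{[0,r_0]}$ for some $r_0>0$, and $\gamma>0$. We then put $\delta=\infty$.
\end{itemize}
We read $1/\gamma$ as $\infty$ if $\gamma=0$, and write $W=U^{-\gamma}$, with $U$ uniform on $(0,1]$, for a generic weight. Note that $\E W^2<\infty$.
\smallskip

Let $B(x,r)$ be the open ball of radius $r$ about $x$, and let $B_r=B(0,r)$. By $S\lr T$ we mean that a self-avoiding path, possibly without edges, leads from a vertex in $S$ to a vertex in~$T$. The \emph{crossing} and \emph{escape probabilities} are
\[
\theta_{r,R}:=\P(B_r\lr B_R^\co),\qquad \theta_{(u),R}:=\P\big((0,u)\lr B_R^\co\big),
\]
where in the second case the \emph{root} $(0,u)$ is added to the graph and forms edges by the same rule. If we only allow paths with at most two edges, we write $\pi^{(2)}_{r,R}$ and $\pi^{(2)}_{(u),R}$ instead. Let $\widehat\lambda_c$ be the supremum of the intensities for which
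\begin{equation}\label{eq:subcritical}
\lim_{r\to\infty}\theta_{r,2r}=0.
\end{equation}
Thinning shows that $\theta_{r,2r}$ is non-decreasing in $\lambda$, so \eqref{eq:subcritical} holds for all $\lambda<\widehat\lambda_c$. Under our assumptions $\widehat\lambda_c>0$, see~\cite{JJL}.
\medskip

\noindent\textbf{Notation.} Constants depend only on $d,\gamma,\rho$ and $\lambda$, and the value of $C$ may change from line to line. We write $f\lesssim g$ if $f\le Cg$ on the whole stated range of the variables, and $f\asymp g$ if also $g\lesssim f$. We abbreviate $\E[X;\cE]=\E[X1_{\cE}]$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Suppose that $0<\lambda<\widehat\lambda_c$, or more generally that \eqref{eq:subcritical} holds. Then
\begin{align*}
\theta_{r,R}&\asymp\pi^{(2)}_{r,R}&&\text{for all }2\le r\le R/2,\\
\theta_{(u),R}&\asymp\pi^{(2)}_{(u),R}&&\text{for all }0<u\le1\text{ and }R\ge4.
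\end{align*}
\end{theorem}

\begin{remark}
Theorem~1 of \cite{JKLM} is this statement restricted to $r\ge R^\epsilon$ and $u\le R^{-\epsilon}$, with constants depending on $\epsilon>0$. The case $\epsilon=0$ is conjectured in \cite[Section~1.3]{JKLM}.
\end{remark}

Since all marks are allowed, we can average over the mark of the root. The exponents in the next result, and its lower bounds, are due to~\cite{JKLM}.

\begin{theorem}[Subcritical one-arm probability]\label{thm:arm}
If \eqref{eq:subcritical} holds then, for $R\ge4$,
\[
\int_0^1\theta_{(u),R}\,\de u\asymp\pi^{(2)}_{(1),R}\asymp
\begin{cases}
R^{d(1-\delta)}&\text{if }\delta<1/\gamma-1,\\
R^{d(1-\delta)}\log R&\text{if }\delta=1/\gamma-1,\\
R^{d(1-1/\gamma)(1-1/\delta)}&\text{if }1/\gamma-1<\delta<1/\gamma,\\
R^{d(1-1/\gamma)(1-\gamma)}(\log R)^{1-\gamma}&\text{if }\delta=1/\gamma,\\
R^{d(1-1/\gamma)(1-\gamma)}&\text{if }1/\gamma<\delta\le\infty.
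\end{cases}
\]
\end{theorem}

The idea behind Theorem~\ref{thm:main} is the following. Seen from a distance, the vertices in $B_r$ form edges like a single vertex whose weight $A_r$ is the $\ell^\delta$-norm of their weights. If we take $r$ as the unit of length, this vertex has weight $r^{-d/2}A_r$, which tends to zero in $L^2$ because $\delta>2$ and $\gamma<\frac12$. A path can therefore leave a large ball only by an unlikely local crossing, or by an edge attached to a vertex of very small weight. In both cases we gain a small factor, which outweighs the cost of halving the outer radius.

\begin{remark}
Several ingredients have precedents. Local crossing events and coverings are used as in \cite{G08,JJL}. Classifying paths by whether they leave a ball with a short or a long step is the idea of the geometric argument in \cite[Section~4.2]{JKLM}. The second moment of the weights governs path counting for product kernels in \cite{DHH}. Merging vertices by adding suitable weights is the basis of the renormalisation of inhomogeneous random graphs in \cite{GLG}, see also \cite{AGHH}. Deducing polynomial decay from a recursive inequality with a small prefactor is classical in long-range percolation, see~\cite{AN}. What we add is that, once the crossing event is weighted by the merged weight of the inner ball, these ideas give a closed recursion.
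\end{remark}

\noindent\textbf{Outline.} Section~\ref{sec:prelim} introduces the weight of a set and a comparison function $q_R$. In terms of $q_R$ we bound the two-edge probabilities from below in Section~\ref{sec:lower}, and the unrestricted probabilities from above in Section~\ref{sec:key}. The theorems follow in Section~\ref{sec:thms}. The proof of Theorem~\ref{thm:main} never evaluates $q_R$, and uses neither the BK inequality nor any result of \cite{JJL,JKLM}.

\section{Preliminary considerations}\label{sec:prelim}

Our only tools are the marking and thinning theorems for Poisson processes \cite[Chapter~5]{LP} and Mecke's formula \cite[Theorem~4.1]{LP}. After averaging over the edges, the latter says that for measurable $f\ge0$,
\[
\E\sum_{z\in\cP}f(z,W_z,\G-z)=\lambda\int_{\R^d}\E f(z,W,\G)\,\de z,
\]
where $\G-z$ is the graph with the vertex $z$ deleted, and $W$ is independent of $\G$.

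\subsection{The weight of a set of vertices}
For $t\in[0,\infty]$ let $\psi(t)=1\wedge t^\delta$ in the soft case and $\psi(t)=1_{\{t\ge1\}}$ in the hard case. Then $\psi$ is non-decreasing, $\psi(t)\le t^2$, and there is a constant $K\ge1$ with
\begin{equation}\label{eq:profile}
K^{-1}\psi(t/K)\le\rho(1/t)\le\psi(Kt)\qquad\text{for all }t>0.
\end{equation}
By scaling, there is a constant $0<\kappa<\infty$ with
\begin{equation}\label{eq:integral}
\int_{\R^d}\psi\big(a/|y|^d\big)\,\de y=\kappa a\qquad\text{for all }a\ge0.
\end{equation}
The \emph{weight} of a finite set $S$ of vertices is $\|S\|:=(\sum_{x\in S}W_x^\delta)^{1/\delta}$, read as $\max_{x\in S}W_x$ if $\delta=\infty$, and with $\|\emptyset\|=0$. It is defined so that
\begin{equation}\label{eq:merge}
1\wedge\sum_{x\in S}\psi(tW_x)=\psi(t\|S\|)\qquad\text{for all }0\le t<\infty.
\end{equation}
Let $A_r$ be the weight of the set of vertices in $B_r$.

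\begin{lemma}\label{lem:small}
We have $r^{-d}\,\E A_r^2\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Choose $\nu$ with $2<\nu<\delta\wedge\frac1\gamma$. Then $\E W^\nu<\infty$, and $A_r^\nu$ is at most the sum of $W_x^\nu$ over the vertices in $B_r$. Hence $\E A_r^2\le(\E A_r^\nu)^{2/\nu}\le(\lambda|B_r|\,\E W^\nu)^{2/\nu}\lesssim r^{2d/\nu}$.
\end{proof}

\subsection{The comparison function and its scaling}
For $a\ge0$ and $R>0$ define
\begin{align*}
m_R(a)&:=\int_{B_R^\co}\E\psi\big(aW/|y|^d\big)\,\de y,& p_R(a)&:=1\wedge m_R(a),\\
h(R)&:=\E[Wp_R(W)],& q_R(a)&:=1\wedge\big(m_R(a)+a\,h(R)\big).
\end{align*}
Up to constants, a vertex of weight $a$ has on average $m_R(a)$ edges of length at least $R$, and $a\,h(R)$ neighbours with a further edge of this kind. All four functions are non-increasing in~$R$ and non-decreasing in $a$, and $0<h(R)\le\E W$.

\begin{lemma}\label{lem:scaling}
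There are constants $\beta,D\ge1$ such that, for all $a\ge0$, $k\ge1$ and $R>0$,
\begin{gather}
k\,m_R(a)\le m_R(ka)\le k^\beta m_R(a),\label{eq:weights}\\
m_{R/2}(a)\le Dm_R(a),\qquad h(R/2)\le Dh(R),\qquad q_{R/2}(a)\le Dq_R(a),\label{eq:doubling}\\
m_R(a)\lesssim a^2R^{-d}.\label{eq:square}
\end{gather}
\end{lemma}

\begin{proof}
We have $\E\psi(ktW)\le k^\beta\,\E\psi(tW)$, with $\beta=\delta$ in the soft case, and with $\beta=1/\gamma$ in the hard case, where $\E\psi(tW)=1\wedge t^{1/\gamma}$. This gives the upper bound in \eqref{eq:weights}. A change of variables shows $m_R(ka)=k\,m_{k^{-1/d}R}(a)$, which gives the lower bound. Taking $k=2^d$ in this identity we get the first inequality of \eqref{eq:doubling} with $D=2^{d\beta}$, and the other two follow from it. Finally, \eqref{eq:square} follows from $\psi(t)\le t^2$ and $\E W^2<\infty$.
\end{proof}

We also record a covering bound. The ball $B_{8r}$ is covered by a bounded number of balls $B(x,r)$ with $x\in B_{8r}$, and $B(x,R)\subset B_{2R}$ if $R\ge8r$. By translation invariance there is therefore a constant $C_1\ge1$ with
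\begin{equation}\label{eq:cover}
\theta_{8r,2R}\le C_1\theta_{r,R}\qquad\text{for all }R\ge8r>0.
\end{equation}

\section{Two-edge crossing probabilities}\label{sec:lower}

The bounds of this section hold for every $\lambda>0$.

\begin{proposition}\label{prop:lower}
For all $0<u\le1$ and $0<r<R$,
\[
\pi^{(2)}_{r,R}\gtrsim\E q_R(A_{r/2})\qquad\text{and}\qquad\pi^{(2)}_{(u),R}\gtrsim q_R(u^{-\gamma}).
\]
\end{proposition}

\begin{proof}
Independently colour each point of $\cP$ red with probability $2^{-d}$, and otherwise green or blue with equal probability. The colour classes are independent Poisson processes, the green and blue ones of intensity at least $\lambda/4$. For the first bound let $S$ be the set of red vertices in $B_r$, so that $\|S\|$ has the law of $A_{r/2}$. For the second let $S$ consist of the root, and put $r=0$. Condition on $S$, let $a=\|S\|$, and let $\Pi$ be the conditional probability of the two-edge event in question. It suffices to show that $\Pi\gtrsim q_R(a)$. As $q_R(0)=0$ we may assume $a>0$.
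\smallskip

Call a green vertex \emph{attached} if it lies in $B_r$ or has a neighbour in $S$. If $x\in S$ and $y\notin B_r$, then $|x-y|\le2|y|$. By \eqref{eq:profile}, \eqref{eq:merge} and the inequality $1-e^{-t}\ge\frac12(1\wedge t)$, a green vertex with any position $y$ and weight $w$ is attached with probability at least $\frac1{2K}\psi(bw/|y|^d)$, where $b=a/(2^dK)$. Different green vertices are attached independently. By thinning the attached vertices we thus obtain a Poisson process $\cN$ with intensity
\[
\frac{\lambda}{8K}\,\psi\big(bw/|y|^d\big)\,\de y\,\P(W\in\de w),
\]
without looking at the blue vertices or their edges.
\smallskip

\noindent$\bullet$ \emph{One edge.} A point of $\cN$ outside $B_R$ is adjacent to $S$. Hence, by \eqref{eq:weights},
\begin{equation}\label{eq:one}
\Pi\ge1-\exp\big(-\tfrac\lambda{8K}m_R(b)\big)\gtrsim p_R(a).
\end{equation}

\noindent$\bullet$ \emph{Two edges.} By \eqref{eq:integral} the weights of the points of $\cN$ form a Poisson process with intensity $c\,aw\,\P(W\in\de w)$, for a constant $c>0$. Call a point of $\cN$ \emph{heavy} if its weight exceeds $a$. The expected number of heavy points is $c\,a\,\E[W;W>a]\le c\,\E W^2$. Given $\cN$, a point of weight $w$ has a blue neighbour at distance at least $2R$ with probability at least
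\[
1-\exp\big(-\tfrac\lambda{4K}m_{2R}(w/K)\big)\gtrsim p_R(w),
\]
by \eqref{eq:profile}, \eqref{eq:weights} and \eqref{eq:doubling}. In that case the point or its neighbour lies outside $B_R$, so the two-edge event occurs. Restricting to the event that there is exactly one heavy point, we get
\begin{equation}\label{eq:two}
\Pi\gtrsim e^{-c\,\E W^2}c\,a\,\E[Wp_R(W);W>a].
\end{equation}

The remaining weights are already accounted for by \eqref{eq:one}. Indeed, \eqref{eq:weights} gives $a\,m_R(w)\le w\,m_R(a)$ for $w\le a$, so that $a\,\E[Wp_R(W);W\le a]\le m_R(a)\,\E W^2$. Therefore
\[
q_R(a)\le(1+\E W^2)\,p_R(a)+a\,\E[Wp_R(W);W>a]\lesssim\Pi,
\]
by \eqref{eq:one} and \eqref{eq:two}.
\end{proof}

\section{Contraction: The key argument}\label{sec:key}

In this section we prove the matching upper bounds.

\begin{proposition}\label{prop:upper}
If \eqref{eq:subcritical} holds then, for all $0<u\le1$ and $2\le r\le R/2$,
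\[
\theta_{r,R}\lesssim\E q_R(A_{r/2})\qquad\text{and}\qquad\theta_{(u),R}\lesssim q_R(u^{-\gamma}).
\]
\end{proposition}

\subsection{The geometric argument}
Let $\F_r$ be the $\sigma$-field generated by the weighted subgraph induced by the vertices in $B_{3r}$. Let $X_r$ be the indicator of the event that $B_r\lr B_{2r}^\co$ within this subgraph, and put
\[
V_r:=r^{-d/2}A_{3r},\qquad H_s(R):=s^{-d}\,\E[A_s;B_s\lr B_R^\co].
\]
Both $X_r$ and $V_r$ are $\F_r$-measurable.

\begin{lemma}[Geometric argument]\label{lem:geometric}
There is a constant $C_2$ such that, for all $0<s\le r\le R/8$,
\[
\P(B_r\lr B_R^\co\mid\F_r)\le C_2\Big((X_r+V_r)\,\theta_{4r,R}+p_R(A_{3r})+1\wedge\big(A_{3r}H_s(R/2)\big)\Big).
\]
\end{lemma}

The last two terms come from the following estimate, in which $Z$ should be thought of as the set of distant neighbours of an extra vertex of weight $a$ at the origin.

\begin{lemma}\label{lem:jump}
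Let $a\ge0$ and $0<s\le R/4$. Let $Z$ be a random set of vertices of $\G$ outside~$B_s$ such that $\P(y\in Z\mid\G)\le\psi(aW_y/|y|^d)$ for every vertex $y$. Then, with a constant that does not depend on $s$,
\[
\P(Z\lr B_R^\co\text{ in }\G)\lesssim m_R(a)+a\,H_s(R/2).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:geometric}]
All probabilities in this proof are conditional on $\F_r$. Let $\G'$ be the subgraph induced by the vertices outside $B_{3r}$. It is independent of $\F_r$, so the event
\[
\cE:=\{B_{4r}\lr B_R^\co\text{ in }\G'\}
\]
has probability at most $\theta_{4r,R}$. Let $Z$ be the set of vertices of $\G'$ that are joined to $B_{3r}$ by an edge of length at least $r$. If $|x|<3r$ and $|x-y|\ge r$, then $|y|\le4|x-y|$. A union bound, together with \eqref{eq:profile} and \eqref{eq:merge}, therefore gives
\begin{equation}\label{eq:Z}
\P(y\in Z\mid\G')\le\psi\big(aW_y/|y|^d\big),\qquad\text{where }a:=4^dKA_{3r}.
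\end{equation}

Take a path from $B_r$ to $B_R^\co$. Let $z$ be its first vertex outside $B_{3r}$, and let $y$ be the vertex that follows its last vertex in $B_{3r}$. The part of the path from $y$ onwards lies in $\G'$. If $y\notin Z$, then $y\in B_{4r}$ and this part of the path realises $\cE$. There are three cases.
\smallskip

\noindent$\bullet$ \emph{Case $y\in Z$.} Then $Z\lr B_R^\co$ in $\G'$. Complete $\G'$ to a copy of $\G$ by sampling new vertices in $B_{3r}$, and their edges, with fresh randomness. The bound \eqref{eq:Z} remains true conditionally on this copy, so Lemma~\ref{lem:jump} applies. Using \eqref{eq:weights}, the probability of this case is at most
\[
1\wedge C\big(m_R(A_{3r})+A_{3r}H_s(R/2)\big)\lesssim p_R(A_{3r})+1\wedge\big(A_{3r}H_s(R/2)\big).
\]

\noindent$\bullet$ \emph{Case $y\notin Z$ and $z\notin Z$.} The edge by which the path reaches $z$ is shorter than $r$, so the predecessor of $z$ lies outside $B_{2r}$. Hence $X_r=1$. As $\cE$ also occurs, the probability of this case is at most $X_r\theta_{4r,R}$.
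\smallskip

\noindent$\bullet$ \emph{Case $y\notin Z$ and $z\in Z$.} Then $z$ comes strictly before $y$. As the path is self-avoiding, $\cE$ still occurs when $z$ is deleted. By \eqref{eq:Z}, Mecke's formula and \eqref{eq:square}, the expected number of $z\in Z$ for which $\cE$ occurs in $\G'-z$ is at most $\lambda\,m_{3r}(a)\P(\cE)\lesssim V_r^2\,\P(\cE)$. The probability of this case is also at most $\P(\cE)$. It is therefore at most a constant multiple of $(1\wedge V_r^2)\,\P(\cE)\le V_r\theta_{4r,R}$.
\smallskip

Adding the three bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jump}]
The expected number of vertices of $Z$ outside $B_{R/4}$ is at most $\lambda\,m_{R/4}(a)\le\lambda D^2m_R(a)$. It remains to consider the event that some $y\in Z\cap B_{R/4}$ is connected to $B_R^\co$. On this event every point $x\in B(y,s)$ satisfies $|x|<R/2$, and so
\[
\cE_x:=\{Z\cap B(x,s)\ne\emptyset\}\cap\{B(x,s)\lr B(x,R/2)^\co\}
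\]
occurs for a set of $x\in\R^d$ of volume at least $|B_s|$. By Markov's inequality, the probability of this is at most $|B_s|^{-1}\int\P(\cE_x)\,\de x$.

Fix $x\ne0$ and let $S$ be the set of vertices in $B(x,s)$. Every $y\in S$ outside $B_s$ satisfies $|x|\le2|y|$. A union bound and \eqref{eq:merge} thus give $\P(Z\cap B(x,s)\ne\emptyset\mid\G)\le\psi(2^da\|S\|/|x|^d)$. Using translation invariance, Fubini's theorem and \eqref{eq:integral}, we conclude that
\[
\int_{\R^d}\P(\cE_x)\,\de x\le\int_{\R^d}\E\Big[\psi\big(2^daA_s/|x|^d\big);B_s\lr B_{R/2}^\co\Big]\de x=2^d\kappa\,a\,s^dH_s(R/2).\qedhere
\]
\end{proof}

\subsection{The contraction argument}
We now assume \eqref{eq:subcritical}. Together with Lemma~\ref{lem:small} it gives
\[
\eps_r:=\E\big[(1+V_r)(X_r+V_r)\big]\le\theta_{r,2r}+2\,\E V_r+\E V_r^2\longrightarrow0\qquad\text{as }r\to\infty.
\]
We can therefore fix a constant $s\ge1$ such that
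\begin{equation}\label{eq:s}
2C_1C_2\,\eps_r\le\frac1{2D}\qquad\text{for all }r\ge s.
\end{equation}
We first apply the geometric argument at this fixed scale.

\begin{lemma}\label{lem:fixed}
For all $R>0$ we have $H_s(R/2)\lesssim h(R)$ and $\theta_{8s,R}\lesssim h(R)$.
\end{lemma}

\begin{proof}
Consider the weighted crossing probability
\[
F(R):=\E[1+V_s;B_s\lr B_R^\co].
\]
Let $R\ge16s$. By \eqref{eq:cover}, and because $A_s\le A_{3s}$,
\begin{equation}\label{eq:byF}
\theta_{4s,R}\le\theta_{8s,R}\le C_1F(R/2)\qquad\text{and}\qquad H_s(R/2)\le s^{-d/2}F(R/2).
\end{equation}
In particular $A_{3s}H_s(R/2)\le V_sF(R/2)$. Take $r=s$ in Lemma~\ref{lem:geometric}, multiply by $1+V_s$ and take expectations. This yields
\begin{equation}\label{eq:recursion}
F(R)\le2C_1C_2\,\eps_sF(R/2)+C_2\,\E\big[(1+V_s)\,p_R(A_{3s})\big].
\end{equation}
To bound the last term, let $N$ be the number of vertices in $B_{3s}$ and let $M$ be the largest of their weights $W_1,\dots,W_N$. If $N=0$, then $p_R(A_{3s})=0$. Otherwise $A_{3s}\le NM$ and $1+V_s\le2NM$, and \eqref{eq:weights} gives $p_R(A_{3s})\le N^\beta p_R(M)$. Hence
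\[
\E\big[(1+V_s)\,p_R(A_{3s})\big]\le2\,\E\Big[N^{\beta+1}\sum_{i=1}^NW_i\,p_R(W_i)\Big]=2\,\E[N^{\beta+2}]\,h(R).
\]
Dividing \eqref{eq:recursion} by $h(R)$, and using \eqref{eq:s} and \eqref{eq:doubling}, we obtain
\[
\frac{F(R)}{h(R)}\le\frac12\,\frac{F(R/2)}{h(R/2)}+C\qquad\text{for }R\ge16s.
\]
For $R\le16s$ the ratio is at most $(1+\E V_s)/h(16s)$, so by induction it is bounded on $(0,\infty)$. The claims now follow from \eqref{eq:byF} and \eqref{eq:doubling} if $R\ge16s$, and from $h(R)\ge h(16s)>0$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We treat the two bounds in turn.
\smallskip

\noindent$\bullet$ \emph{Crossing probabilities.} Write $Q(r,R):=\E q_R(A_{r/2})$. If $2\le r\le8s$, then Lemma~\ref{lem:fixed} gives
\begin{equation}\label{eq:base}
\theta_{r,R}\le\theta_{8s,R}\lesssim1\wedge h(R)\le q_R(1)\lesssim Q(r,R),
\end{equation}
because $A_{r/2}\ge1$ whenever $B_1$ contains a vertex. Now let $8s\le r\le R/2$. By \eqref{eq:cover} we have $\theta_{r,R}\le C_1\theta_{r/8,R/2}$. We bound the right-hand side by taking expectations in Lemma~\ref{lem:geometric}, with radii $r/8$ and $R/2$. By Lemma~\ref{lem:fixed} and \eqref{eq:doubling}, the last two terms there are at most a constant multiple of $q_R(A_{3r/8})\le q_R(A_{r/2})$. Thus
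\[
\theta_{r,R}\le C_1C_2\,\eps_{r/8}\,\theta_{r/2,R/2}+C\,Q(r,R).
\]
By \eqref{eq:doubling} and monotonicity, $Q(r/2,R/2)\le DQ(r,R)$. With \eqref{eq:s} we obtain
\[
\frac{\theta_{r,R}}{Q(r,R)}\le\frac12\,\frac{\theta_{r/2,R/2}}{Q(r/2,R/2)}+C.
\]
We iterate this until the inner radius lies in $[4s,8s)$, where \eqref{eq:base} applies. It follows that the ratio is bounded.
\smallskip

\noindent$\bullet$ \emph{Escape probabilities.} Let $w=u^{-\gamma}\ge1$, and let $Z$ be the set of neighbours of the root outside $B_s$. By \eqref{eq:profile} it satisfies the assumption of Lemma~\ref{lem:jump} with $a=Kw$. The second vertex of a path from the root to $B_R^\co$ lies in $B_s$ or in $Z$, and from there on the path stays in~$\G$. For $R\ge4s$, Lemmas~\ref{lem:jump} and~\ref{lem:fixed} and \eqref{eq:weights} therefore give
\[
\theta_{(u),R}\le\theta_{s,R}+\P(Z\lr B_R^\co\text{ in }\G)\lesssim m_R(w)+w\,h(R).
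\]
For $R\le4s$ the right-hand side is at least $h(4s)>0$, so the bound holds as well. Since $\theta_{(u),R}\le1$, we get $\theta_{(u),R}\lesssim q_R(w)$.
\end{proof}

\section{Proof of the theorems}\label{sec:thms}

\subsection{Proof of Theorem~\ref{thm:main}}
Propositions~\ref{prop:lower} and~\ref{prop:upper} give
\begin{gather}
\E q_R(A_{r/2})\lesssim\pi^{(2)}_{r,R}\le\theta_{r,R}\lesssim\E q_R(A_{r/2}),\notag\\
q_R(u^{-\gamma})\lesssim\pi^{(2)}_{(u),R}\le\theta_{(u),R}\lesssim q_R(u^{-\gamma}),\label{eq:sandwich}
\end{gather}
which proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:arm}}
As $W\ge1$ and $h(R)\le\E W$, we have
\[
h(R)/\E W\le q_R(1)\le\E q_R(W)\le(1+\E W)\,h(R).
\]
By \eqref{eq:sandwich}, both $\int_0^1\theta_{(u),R}\,\de u$ and $\pi^{(2)}_{(1),R}$ are therefore of order $h(R)$. It remains to evaluate $h(R)$, and we may assume that $R$ is large.

Let $\alpha=\delta\wedge\frac1\gamma$, and let $\ell=1$ if $\delta=1/\gamma$ and $\ell=0$ otherwise. For $0<t\le1$,
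\[
\E\psi(tW)=\int_0^1\psi(tv^{-\gamma})\,\de v\asymp t^\alpha\log^\ell(e/t).
\]
Integrating over $B_R^\co$ gives $m_R(a)\asymp a^\alpha R^{d(1-\alpha)}\log^\ell(eR^d/a)$ for $1\le a\le R^d$. Put
\[
w_R:=R^{d(1-1/\alpha)}(\log R)^{-\ell/\alpha}.
\]
For $1\le a\le w_R$ we have $\log(eR^d/a)\asymp\log R$, and so $p_R(a)\asymp(a/w_R)^\alpha$. By monotonicity $p_R(a)\asymp1$ for $a\ge w_R$. Consequently
\[
h(R)\asymp w_R^{-\alpha}\,\E[W^{1+\alpha};W\le w_R]+\E[W;W>w_R]\asymp
\begin{cases}
w_R^{-\alpha}&\text{if }\alpha<1/\gamma-1,\\
w_R^{-\alpha}\log R&\text{if }\alpha=1/\gamma-1,\\
w_R^{1-1/\gamma}&\text{if }\alpha>1/\gamma-1.
\end{cases}
\]
Inserting the values of $\alpha$ and $w_R$ gives the five cases of the theorem.\qed

\end{document}
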